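\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cL}{\mathcal L}
\newcommand{\e}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Uniqueness of hypersurfaces of constant curvature]{Uniqueness of Spacelike Hypersurfaces of Constant Curvature in de Sitter Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for every $1\le l\le n$, every $\sigma>1$ and every bounded $C^1$ domain $\Omega$ at future infinity of de Sitter space, there is exactly one spacelike graph with $H_l^{1/l}=\sigma$ and asymptotic boundary $\partial\Omega$. These graphs are complete and strictly convex, and they foliate the domain of dependence of $\Omega$. By duality, the convex asymptotic Plateau problem in $\HH^{n+1}$ has a unique solution for the Gauss curvature and all the quotients $H_n/H_k$, in every dimension. The proof rests on an explicit positive supersolution of the linearized equation. For general curvature functions we find the exact condition for solvability, which corrects a theorem of Spruck and Xiao, and we show that uniqueness can fail.
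\end{abstract}

\section{Introduction}

Let $n\ge2$ and let $\mathcal H^{n+1}\subset dS_{n+1}$ be the steady state half of de Sitter space. We use Montiel's model \cite{Mon}, in which $\mathcal H^{n+1}$ is the half space $\{x_{n+1}>0\}$ with the metric $x_{n+1}^{-2}(dx^2-dx_{n+1}^2)$ and future infinity is $\R^n\times\{0\}$. The graph of a positive function $u$ is spacelike when $|Du|<1$. With $w=\sqrt{1-|Du|^2}$, its fundamental forms for the upward normal are
\begin{equation}\label{forms}
g_{ij}=\frac{\delta_{ij}-u_iu_j}{u^2},\qquad h_{ij}=\frac{\delta_{ij}-u_iu_j-uu_{ij}}{u^2w},
\end{equation}
and its principal curvatures $\kappa[u]$ are the eigenvalues of $h$ with respect to $g$.

Let $\Omega\subset\R^n$ be a bounded domain, $d(x)=\operatorname{dist}(x,\partial\Omega)$ and $\sigma>1$. The asymptotic Plateau problem asks for $u\in C^2(\Omega)\cap C^0(\ol\Omega)$ such that
\begin{equation}\label{P}
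f(\kappa[u])=\sigma,\quad u>0,\quad |Du|<1\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
\end{equation}
Here $f$ is smooth, positive and symmetric in the positive cone $K\subset\R^n$, and
\begin{equation}\label{struct}
f_i=\partial f/\partial\kappa_i>0,\qquad f(t\kappa)=tf(\kappa)\ \ (t>0),\qquad f(\one)=1,
\end{equation}
where $\one=(1,\dots,1)$. Its dual is $f^*(\kappa)=1/f(\kappa_1^{-1},\dots,\kappa_n^{-1})$. We call a solution \emph{admissible} if $\kappa[u]\in K$, that is, if its graph is locally strictly convex. We call it \emph{regular} if moreover $\sup|Du|<1$ and $\kappa[u]$ stays in a compact subset of $K$. Every solution satisfies $u<d$, so the graph of a regular solution is complete.

The basic examples are $f=H_l^{1/l}$, where $H_l=S_l/\binom nl$ and $S_l$ is the $l$-th elementary symmetric function. In this case we read the equation as $H_l=\sigma^l$, so that a solution need not be admissible. The dual function is $(H_n/H_{n-l})^{1/l}$.

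Problem \eqref{P} was studied by Montiel \cite{Mon} for the mean curvature and by Spruck and Xiao \cite{SX} for general $f$. The Gauss map turns it into the problem $f^*=1/\sigma$ in $\HH^{n+1}$, which goes back to Labourie \cite{Lab} and Rosenberg--Spruck \cite{RS} for the Gauss curvature. Guan, Spruck and Xiao \cite{GSX} proved existence when $f^*$ is concave and vanishes on $\partial K$ and $\Omega$ satisfies a uniform exterior ball condition.

Uniqueness for $H_l$ was known when $l\le2$ \cite{GS,SX}, and when $\Omega$ is mean convex or strictly starshaped \cite{GSX}. Nonconvex competitors were excluded only under a topological assumption on $\Omega$. Hong, Li and Zhang \cite{HLZ} gave a second construction of solutions and noted that it might produce different ones. Smith \cite{Sm} obtained canonical foliations in higher dimensions by using the special Lagrangian curvature in place of the Gauss curvature. The recent papers \cite{MY,Wa} treat $H_k$ in $\HH^{n+1}$, which for $k<n$ is a different equation.

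Our main result removes the restrictions on $l$, on the shape of $\Omega$ and on the competitors. It also extends existence to $C^1$ domains.

\begin{theorem}\label{main}
Let $1\le l\le n$ and $f=H_l^{1/l}$. Let $\Omega\subset\R^n$ be a bounded domain which is of class $C^1$ or satisfies a uniform exterior ball condition. Then for every $\sigma>1$, problem \eqref{P} has exactly one solution $u_\sigma$, convex or not. This solution is regular, it is smooth in $(x,\sigma)\in\Omega\times(1,\infty)$, and
\begin{equation}\label{speed}
0<\partial_\sigma\log u_\sigma\le\frac1{\sigma^2-1}.
\end{equation}
The graphs of the $u_\sigma$ foliate the domain of dependence $\{x\in\Omega,\ 0<x_{n+1}<d(x)\}$.
\end{theorem}

\begin{corollary}\label{hyp}
Let $\Omega$ be as in Theorem \ref{main}, $0\le k<n$ and $0<s<1$. There is exactly one $v\in C^2(\Omega)\cap C^0(\ol\Omega)$, positive in $\Omega$ and zero on $\partial\Omega$, whose graph in the half space model of $\HH^{n+1}$ is locally strictly convex for the upward normal and satisfies
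\[(H_n/H_k)^{1/(n-k)}=s.\]
As $s$ varies, these graphs foliate the complement of the hyperbolic convex hull of $\partial_\infty\HH^{n+1}\setminus\Omega$.
\end{corollary}

The case $k=0$ is that of constant Gauss curvature. Among regular solutions, uniqueness needs no assumption on the boundary at all.

\begin{theorem}\label{rough}
Let $f=H_l^{1/l}$, $\sigma>1$, and let $\Omega$ be any bounded domain. Then \eqref{P} has at most one regular solution.
\end{theorem}

The obstacle to uniqueness lies in the linearized operator. Let $F^{ij}$ be the derivative of $f$ with respect to $h_{ij}$ in an orthonormal frame. An upward normal variation with speed $\varphi$ changes $f(\kappa)$ at the rate
\begin{equation}\label{L}
\cL\varphi=-\Delta_f\varphi+\sum f_i(\kappa_i^2-1)\,\varphi,\qquad \Delta_f=F^{ij}\nabla_{ij}.
\end{equation}
For $l\ge3$ the zeroth order coefficient is unbounded below on $\{\kappa\in K:H_l=\sigma^l\}$. We show that $\cL$ obeys the maximum principle nonetheless, for a purely local reason.

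\begin{theorem}\label{stab}
Let $f=H_l^{1/l}$. On any smooth, locally strictly convex, spacelike hypersurface of $dS_{n+1}$ with $f(\kappa)=\sigma$ constant, the function
\begin{equation}\label{Phi}
\Phi=\int_0^\infty\frac{d\lambda}{f(\kappa+\lambda\one)^2}
\end{equation}
satisfies $0<\Phi\le1/\sigma$ and $\cL\Phi\ge\sigma-1/\sigma$.
\end{theorem}

Both upper and lower bounds, $\Phi\le 1/\sigma$ and $\cL\Phi\ge\sigma-1/\sigma$, are equalities on umbilic hypersurfaces. The proof uses a Jacobi inequality for each $\log H_k$ with $k<l$. Inequalities of this type are a standard tool for second derivative estimates; see for instance \cite{SY,Yan,ZZ}. Here we need them at all points and with precise constants.

It is natural to ask whether Theorem \ref{main} holds for all the curvature functions of \cite{SX}. Both existence and uniqueness fail.

\begin{theorem}\label{general}
Let $f$ satisfy \eqref{struct}, let $f^*$ be concave, and put $f_\infty=\lim_{R\to\infty}f(1,\dots,1,R)$.

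{\rm(i)} Problem \eqref{P} has an admissible solution for every $\sigma>1$ and every bounded smooth domain if and only if $f_\infty=\infty$. If $\sigma\ge f_\infty$ and $\partial\Omega$ is disconnected, it has none.

{\rm(ii)} For every $n\ge2$ there is such an $f$, with $f$ and $f^*$ both concave and both zero on $\partial K$, for which \eqref{P} has two regular solutions on some annulus for some $\sigma>1$.
\end{theorem}

The ``if'' part of (i) is due to \cite{GSX}. The quotients $f=(H_n/H_k)^{1/(n-k)}$, $1\le k<n$, satisfy all the hypotheses of \cite[Theorem 1.1]{SX} and have $f_\infty=(n/k)^{1/(n-k)}$. That theorem is therefore false as stated. Section 6 of \cite{SX} applies a hyperbolic estimate to $f^*$, and this requires $f^*=0$ on $\partial K$. We use from \cite{SX} only its barriers and its local duality formulas.

Section \ref{s2} contains the barriers, the duality and the a priori estimates. Section \ref{s3} is algebraic and supplies the inequality from which Theorem \ref{stab} is derived in Section \ref{s4}. Theorems \ref{main} and \ref{rough} and Corollary \ref{hyp} are proved in Section \ref{s5}, and Theorem \ref{general} in Section \ref{s6}.

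\section{Barriers, the Gauss map and a priori estimates}\label{s2}

In Sections \ref{s2}--\ref{s5}, $f=H_l^{1/l}$ unless stated otherwise. At a maximum point of a solution all $\kappa_i\ge1$. By connectedness, $\kappa[u]$ lies everywhere in the G\aa rding cone, where $H_l$ is increasing in each variable. By \eqref{forms}, for graphs with curvatures in this cone,
\begin{equation}\label{touch}
\text{if $u_1\le u_2$ near $x$ and $u_1(x)=u_2(x)$, then $f(\kappa[u_1])\ge f(\kappa[u_2])$ at $x$.}
\end{equation}

The domains of Theorem \ref{main} have the following property.

\smallskip
\noindent(E) \emph{For each $\e\in(0,\frac14]$ there is $d_0(\e)>0$ such that, whenever $x\in\Omega$ and $d(x)\le d_0(\e)$, some ball $B_r(a)$ of radius $r=d(x)/\e$ is disjoint from $\Omega$ and satisfies $|x-a|\le r+(1+\e)d(x)$.}

\smallskip
\noindent This is clear under the exterior ball condition. For a $C^1$ domain, take $a$ on the outer normal at a boundary point nearest to $x$, at distance $r+\e d(x)$ from that point. Constants are called \emph{controlled} if they depend only on $n$, $\operatorname{diam}\Omega$, the function $d_0$ and a compact subinterval of $(1,\infty)$ containing $\sigma$.

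\begin{lemma}\label{height}
On any bounded domain, every solution satisfies $u\ge\sqrt{\frac{\sigma-1}{\sigma+1}}\,d$. Under {\rm(E)} we also have $u\le(1-c)d$ and $u\le C\sqrt{1-\sigma^{-2}}\,d$, where $c>0$ is controlled and $C$ depends only on $\Omega$.
\end{lemma}

\begin{proof}
We use the hyperboloids of \cite{Mon,SX}. For $R=r/\sqrt{\sigma^2-1}$ put
\[\psi_{\sigma,r}(x)=\sqrt{R^2+|x-a|^2}-\sigma R .\]
This function vanishes on $\partial B_r(a)$, and the graphs of $\pm\psi_{\sigma,r}$ have all curvatures equal to $\sigma$ where they are positive.

Suppose $B_r(a)\subset\Omega$. Take $\sigma'<\sigma$ and let $r'$ increase from $0$ to $r$. By \eqref{touch}, $-\psi_{\sigma',r'}$ has no first contact with $u$. Hence $u\ge-\psi_{\sigma,r}$, and the choice $a=x$, $r=d(x)$ gives the lower bound.

Suppose $B_r(a)\cap\Omega=\emptyset$. The same argument with $\sigma'>\sigma$, starting from $|x-a|>u$, gives $u\le\psi_{\sigma,r}$. Put $\beta=\sqrt{1-\sigma^{-2}}$. Outside $B_r(a)$ we have $|D\psi_{\sigma,r}|\le\beta|x-a|/r$. So (E) yields
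\[u\le(1+3\e)\beta d\qquad\text{where }d\le d_0(\e).\]
Fix $\e$ with $(1+3\e)\beta<1$. The bound $u\le(1-c)d$ extends to the rest of $\Omega$ because $|Du|<1$ along the segment to a nearest boundary point. Finally, one fixed exterior ball gives $u\le C\beta$, which together with the case $\e=\frac14$ gives $u\le C\beta d$.
\end{proof}

We recall the local form of the Gauss map duality \cite[Lemma 2.1 and Theorem 2.2]{SX}. The graph of $u$ is locally strictly convex exactly when $p=\frac12(|x|^2-u^2)$ has positive Hessian. Put
\[y=Dp(x)=x-uDu,\qquad v(y)=uw .\]
The Legendre transform of $p$ is $q=\frac12(|y|^2+v^2)$. The inverse map is $x=y+vDv$, $u=v\sqrt{1+|Dv|^2}$. The graph of $v$ in $\HH^{n+1}$ has principal curvatures $1/\kappa_i$, and its local strict convexity is equivalent to $D^2q>0$.

\begin{lemma}\label{dual}
Assume {\rm(E)}. Then $u\mapsto v$ is a bijection from the admissible solutions of \eqref{P} onto the set of $v\in C^2(\Omega)\cap C^0(\ol\Omega)$, positive in $\Omega$ and zero on $\partial\Omega$, whose graphs in $\HH^{n+1}$ are locally strictly convex with $f^*=1/\sigma$. Moreover
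\begin{equation}\label{env}
v(y)^2=\max_{x\in\Omega}\big(u(x)^2-|x-y|^2\big),\qquad (1+|Dv|^2)^{-1/2}=w\ge c,
\end{equation}
with $c>0$ controlled.
\end{lemma}

\begin{proof}
Let $u$ be admissible. Since $|y-x|<u\le(1-c)d(x)$, every point of the segment $[x,y]$ lies in $\Omega$, at a distance from $\partial\Omega$ between $c\,d(x)$ and $2d(x)$. Thus $Dp:\Omega\to\Omega$ is an orientation preserving local diffeomorphism which is properly homotopic to the identity. Hence it is a diffeomorphism, and $v$ has the stated properties. The convexity inequality $p(y)\ge p(x)+y\cdot(y-x)$ reads $u(y)\le u(x)w(x)$. By Lemma \ref{height} this gives $w\ge c$.

Conversely, let $v$ be given, and extend it by zero. We claim that $v\le Cd$ near $\partial\Omega$. Let $B_r(a)$ be disjoint from $\Omega$, let $s=1/(2\sigma)$ and $R=r/\sqrt{1-s^2}$. The Euclidean sphere with center $(a,sR)$ and radius $R$ has hyperbolic curvatures $s<1/\sigma$ for the inward normal. Expand it from the point $(a,0)$ by dilations. It has no first contact with the graph of $v$, so its interior misses the region under the graph. Therefore $v\le sR$ on $B_R(a)$, and the claim follows from (E) with $\e$ small.

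The function $q$ is locally convex in $\Omega$, and at every other point it is touched from below by $|y|^2/2$. Hence it is convex on $\R^n$, and $Dq$ is injective on $\Omega$. For $y\in\Omega$ and $x=Dq(y)$, convexity says that
\[|x-y'|^2+v(y')^2\ge u^2\quad\text{for all }y'\in\R^n,\]
with equality at $y'=y$. Thus $|x-y|<u\le\operatorname{dist}(x,\R^n\setminus\Omega)$, and $x\in\Omega$.

Given any $x\in\Omega$, move $y'$ slightly towards $x$ from a nearest boundary point. By the claim, the left side above drops below $d(x)^2$. So its minimum is attained in $\Omega$, and $x\in Dq(\Omega)$. Therefore $u$ is an admissible solution on $\Omega$. The displayed inequality also gives the first formula in \eqref{env}.
\end{proof}

We quote two results of Guan, Spruck and Xiao, numbered as in the arXiv version.

\begin{theorem}[{\cite[Theorems 1.8 and 1.2]{GSX}}]\label{GSX}
Let $f$ satisfy \eqref{struct}, with $f^*$ concave and $f^*=0$ on $\partial K$, and let $\sigma>1$.

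{\rm(a)} If $\Omega$ satisfies a uniform exterior ball condition, then \eqref{P} has a smooth admissible solution with $C^{-1}\le\kappa_i\le C$.

{\rm(b)} Let $v$ be smooth and positive in a bounded domain and zero on its boundary. Suppose its graph in $\HH^{n+1}$ is locally strictly convex, has bounded principal curvatures, and satisfies $f^*=1/\sigma$ and $(1+|Dv|^2)^{-1/2}\ge2a>0$. Then its principal curvatures are at most a constant depending only on $a$.
\end{theorem}

\begin{proposition}\label{apriori}
Under {\rm(E)}, every regular solution satisfies
\[w\ge c,\qquad c\le\kappa_i\le C,\qquad d^{\,m-1}|D^mu|\le C_m\quad(m\ge1)\]
with controlled constants. If $\Omega$ is as in Theorem \ref{main}, a regular solution exists for each $\sigma>1$.
\end{proposition}

\begin{proof}
Lemma \ref{dual} and Theorem \ref{GSX}(b) give $w\ge c$ and $\kappa_i\ge c$. The equation then gives $\kappa_i\le C$. After rescaling a ball $B_{d(x)}(x)$ to unit size, the equation is uniformly elliptic along $u$ and concave in $D^2u$. The Evans--Krylov and Schauder estimates bound the higher derivatives.

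Under the exterior ball condition, the solution in Theorem \ref{GSX}(a) is regular by Lemma \ref{dual}. If $\Omega$ is of class $C^1$, approximate a defining function in $C^1$ by smooth functions. The resulting smooth domains satisfy (E) with a common $d_0$. So a subsequence of their solutions converges to a regular solution on $\Omega$.
\end{proof}

\section{Inequalities for the elementary symmetric functions}\label{s3}

Let $\mu\in\R^N$ have positive entries and let $x\in\R^N$. A dot denotes $d/dt$ at $t=0$ along $\mu+tx$. Put
\[s_k=S_k(\mu),\qquad q_k=\frac{s_k}{s_{k-1}},\qquad\beta_k=\frac{\dot s_k}{s_k},\qquad G_k=s_k^2-s_{k+1}s_{k-1},\]
with $s_0=1$ and $s_k=0$ for $k<0$ or $k>N$. Indices after a semicolon denote omitted variables. By Newton's inequalities, $G_k>0$ for $0\le k\le N$, so $q_k$ decreases in $k$. Each $q_k$ is concave in $\mu$, by Marcus and Lopes \cite{ML}. From $s_k=s_{k;j}+\mu_js_{k-1;j}$ we obtain
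\begin{gather}
\partial_j\log q_k=\frac{G_{k-1;j}}{s_ks_{k-1}},\qquad \frac{s_{k-1;j}}{s_{k-1}}-\frac{s_{k;j}}{s_k}=\mu_j\,\partial_j\log q_k,\label{id1}\\
G_ks_{k-1;j}-G_{k;j}s_{k-1}=\mu_js_kG_{k-1;j}.\label{id2}
\end{gather}

\begin{lemma}\label{two}
Let $1\le k<N$ and $\dot q_k=0$. Put $\delta=q_k-q_{k+1}$ and $R=\sum_j(\partial_j\log q_k)x_j^2$. Then
\[{\rm(a)}\quad\delta\Big(\beta_k^2-\frac{\ddot s_k}{s_k}\Big)\le R,\qquad\qquad{\rm(b)}\quad-\ddot q_{k+1}\ge\frac{\dot q_{k+1}^{\,2}}{\delta}.\]
\end{lemma}

\begin{proof}
(a) Put $U_j=G_{k-1;j}>0$, $V_j=G_{k;j}$ and $m_{ij}=\partial_is_k\,\partial_js_k-s_k\,\partial_{ij}s_k$. Then $m_{ij}=G_{k-1;ij}$ for $i\ne j$. The hypothesis says $\sum U_jx_j=0$. Since $\delta=G_k/(s_ks_{k-1})$, we must show that
\begin{equation}\label{goal}
G_k\sum m_{ij}x_ix_j\le s_k^2\sum U_jx_j^2 .
\end{equation}
For $i\ne j$ write $t_r=s_{r;ij}$. Apply the Desnanot--Jacobi identity to
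\[\begin{pmatrix}s_k&s_{k+1}&s_{k;j}\\ s_{k-1}&s_k&s_{k-1;j}\\ s_{k-2;i}&s_{k-1;i}&t_{k-2}\end{pmatrix}.\]
Its northwest, southeast, northeast and southwest contiguous $2\times2$ minors are $G_k$, $-m_{ij}$, $-V_j$ and $U_i$. Row and column operations show that its determinant is $-\mu_jD$, where $D=\det(t_{k-1+b-a})_{1\le a,b\le3}$. Hence
\[G_km_{ij}-U_iV_j=\mu_js_kD\ge0,\]
because $D$ is a Schur polynomial in positive variables, by the dual Jacobi--Trudi formula \cite[I.3, I.5]{Mac}.

For all $i,j$ let $W_{ij}=\max(U_iV_j,U_jV_i)$ and $E_{ij}=G_km_{ij}-W_{ij}$. The symmetric matrix $E$ has nonnegative entries off the diagonal. Therefore
\[\sum E_{ij}x_ix_j\le\sum_i\frac{x_i^2}{\mu_i}\sum_jE_{ij}\mu_j .\]
By homogeneity, $\sum_jm_{ij}\mu_j=s_ks_{k-1;i}$ and $\sum_jU_j\mu_j=s_ks_{k-1}$. Using $W_{ij}\ge V_iU_j$ and \eqref{id2}, we get
\[\sum_jE_{ij}\mu_j\le s_k(G_ks_{k-1;i}-V_is_{k-1})=\mu_is_k^2U_i .\]
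Finally, with $z_j=V_j/U_j$ and $\sum U_jx_j=0$,
\[\sum W_{ij}x_ix_j=\frac12\sum|z_i-z_j|\,(U_ix_i)(U_jx_j)\le0,\]
since the kernel $|z-z'|$ on $\R$ is conditionally negative definite. This proves \eqref{goal}.

(b) Adjoin to $\mu+tx$ a further $L$ variables, each equal to $t\gamma/L$. By the concavity of $S_{k+1}/S_k$ and continuity, the second derivative of this quotient at $t=0$ is nonpositive. As $L\to\infty$, the expansion of $S_r$ to second order becomes $s_r+t\gamma s_{r-1}+\frac12t^2\gamma^2s_{r-2}$, with the $s$'s evaluated at $\mu+tx$. That of the quotient becomes
\[q_{k+1}+t\gamma\Big(1-\frac{q_{k+1}}{q_k}\Big)+\frac{t^2\gamma^2}2\Big[\frac1{q_k}\Big(1-q_{k+1}\frac{s_{k-2}}{s_{k-1}}\Big)-\frac{2\delta}{q_k^2}\Big].\]
The square bracket is at least $-\delta/q_k^2$, since $s_{k-2}/s_{k-1}\le1/q_k$. Thus
\[\ddot q_{k+1}-2\gamma\dot q_{k+1}/q_k-\gamma^2\delta/q_k^2\le0 .\]
Now take $\gamma=-q_k\dot q_{k+1}/\delta$.
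\end{proof}

For $X\in\R$ define
\[A_k(X)=\frac{\ddot s_k-2\sum_js_{k-2;j}x_j^2}{s_{k-1}}+2X\beta_{k-1},\qquad Y_k(X)=\frac{\dot s_k}{s_{k-1}}+X .\]

\begin{lemma}\label{mono}
For all $x$ and $X$, the quantity $\mathcal A_k=A_k-\dfrac{k+1}{kq_k}Y_k^2$ is nonincreasing in $k$ for $1\le k\le N$.
\end{lemma}

\begin{proof}
We have
\[\sum\mu_js_{k-2;j}x_j=s_{k-1}\sum x_j-\dot s_k,\qquad\sum\mu_j^2s_{k-2;j}=s_1s_{k-1}-ks_k .\]
These identities and homogeneity show that replacing $x$ by $x+t\mu$ adds $-4t(X+\sum x_j)-2t^2s_1$ to $\mathcal A_k$. This amount does not depend on $k$. To compare $\mathcal A_k$ with $\mathcal A_{k+1}$ we may therefore assume $\dot q_k=0$, so that $\beta_{k-1}=\beta_k$.

Let $Z=Y_k-Y_{k+1}=\delta\beta_k-\dot q_{k+1}$. Differentiating $s_{k+1}=q_{k+1}s_k$ twice and using Lemma \ref{two},
\[A_k-A_{k+1}=\delta\frac{\ddot s_k}{s_k}-\ddot q_{k+1}-2\beta_k\dot q_{k+1}+2R\ \ge\ \frac{Z^2}\delta+R .\]
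By \eqref{id1}, $Z=\sum\mu_j(\partial_j\log q_k)x_j$, and
\[0<\sum\mu_j^2\,\partial_j\log q_k=kq_k-(k+1)q_{k+1}=\vartheta\delta,\qquad\vartheta:=k-\frac{q_{k+1}}\delta .\]
The Cauchy--Schwarz inequality gives $R\ge Z^2/(\vartheta\delta)$. Hence $A_k-A_{k+1}\ge\frac{\vartheta+1}{\vartheta\delta}Z^2$.

Put $\alpha_k=\frac k{k+1}q_k$. By the concavity of $\vartheta/(\vartheta+1)$,
\[\frac{\vartheta\delta}{\vartheta+1}\le\frac{k\delta}{k+1}-\frac{q_{k+1}}{(k+1)^2}\le\frac{k\delta}{k+1}-\frac{q_{k+1}}{(k+1)(k+2)}=\alpha_k-\alpha_{k+1}.\]
Therefore, by Cauchy--Schwarz once more,
\[A_k-A_{k+1}+\frac{Y_{k+1}^2}{\alpha_{k+1}}\ge\frac{Z^2}{\alpha_k-\alpha_{k+1}}+\frac{Y_{k+1}^2}{\alpha_{k+1}}\ge\frac{Y_k^2}{\alpha_k}.\qedhere\]
\end{proof}

We now return to $n$ variables $\kappa\in K$. For $0\le k\le l$ set
\begin{equation}\label{M}
\pi_{k,i}=\kappa_i\,\partial_i\log S_k\in[0,1],\qquad M_{k,i}=(1-\pi_{k,i})\,k+\pi_{k,i}\,(l-k).
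\end{equation}

\begin{proposition}\label{key}
Let $1\le k<l\le n$ and fix $i$. Write $P=S_l(\kappa)$ and $Q=S_k(\kappa)$, with subscripts for partial derivatives. If $\xi\in\R^n$ and $\sum P_j\xi_j=0$, then
\begin{multline*}
\sum_{a\ne b}(P_iQ_{ab}-Q_iP_{ab})\xi_a\xi_b-2\sum_{j\ne i}(P_iQ_{ij}-Q_iP_{ij})\xi_j^2\\
\ge\Big(1+\frac1{M_{k,i}}\Big)\frac{P_i}{Q}\Big(\sum Q_j\xi_j\Big)^2 .
\end{multline*}
\end{proposition}

\begin{proof}
Let $\mu$ and $x$ be $\kappa$ and $\xi$ with the $i$-th entry removed, and put $m=\kappa_i$. Then $S_r=s_r+ms_{r-1}$, and the constraint reads
\[\xi_i=X-m\beta_{l-1},\qquad X:=-\dot s_l/s_{l-1}.\]
The left side of the inequality equals $P_iQ_i(Z_0+mZ_1)$, where
\[Z_0=A_k(X)-A_l(X),\qquad Z_1=\frac{\ddot s_{k-1}}{s_{k-1}}-\frac{\ddot s_{l-1}}{s_{l-1}}-2\beta_{l-1}(\beta_{k-1}-\beta_{l-1}).\]
Also $Q=Q_i(q_k+m)$ and $\sum Q_j\xi_j=Q_i(L_0+mL_1)$, where $L_0=Y_k(X)$ and $L_1=\beta_{k-1}-\beta_{l-1}$.

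Since $Y_l(X)=0$, Lemma \ref{mono} gives
\[Z_0\ge\Big(1+\frac1k\Big)\frac{L_0^2}{q_k}.\]
If $l=n$, we get this by adjoining to $\mu$ a variable $\e$, with zero entry in $x$, and letting $\e\to0$. Next, the concavity of the $q_r$ gives
\[Z_1=L_1^2-\sum_{r=k}^{l-1}\frac{d^2}{dt^2}\log q_r\ge L_1^2+\sum_{r=k}^{l-1}\Big(\frac{\dot q_r}{q_r}\Big)^2\ge\Big(1+\frac1{l-k}\Big)L_1^2 .\]
Adding these and applying Cauchy--Schwarz twice,
\[Z_0+mZ_1\ge(L_0+mL_1)^2\Big(\frac1{q_k+m}+\frac1{kq_k+(l-k)m}\Big).\]
This is the assertion, because $\pi_{k,i}=m/(q_k+m)$.
\end{proof}

The last formula also shows that $\pi_{k,i}$ increases with $k$.

\section{The linearized operator and a positive supersolution}\label{s4}

Let $\Sigma$ be as in Theorem \ref{stab}. At a given point choose an orthonormal frame in which $h$ is diagonal. The tensor $h_{abc}=\nabla_ch_{ab}$ is totally symmetric. Since the sectional curvatures of $\Sigma$ are $1-\kappa_i\kappa_j$,
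\begin{equation}\label{comm}
\nabla_{ii}h_{jj}=\nabla_{jj}h_{ii}+(\kappa_j-\kappa_i)(1-\kappa_i\kappa_j).
\end{equation}
Put
\[b_j=\sum_if_i(\kappa_j-\kappa_i)(1-\kappa_i\kappa_j)=\kappa_j\sum_if_i(1+\kappa_i^2)-\sigma(1+\kappa_j^2),\]
and note that $\sum b_jf_j=0$.

\begin{lemma}\label{jacobi}
For $1\le k<l$, the function $\theta_k=\log H_k$ satisfies
\[\Delta_f\theta_k\ge\sum_jb_j\frac{\partial\theta_k}{\partial\kappa_j}+\sum_i\frac{f_i\,(\nabla_i\theta_k)^2}{M_{k,i}} .\]
\end{lemma}

\begin{proof}
Keep the notation $P,Q$ of Proposition \ref{key}, so that $f_i=cP_i$ with $c>0$ constant. The second derivative of $Q$ at a diagonal matrix in the direction $\Xi$ is $\sum_{a\ne b}Q_{ab}(\Xi_{aa}\Xi_{bb}-\Xi_{ab}^2)$. Differentiating the equation twice and using \eqref{comm}, we find
\[\Delta_fQ=\sum b_jQ_j+c\sum_i\sum_{a\ne b}(P_iQ_{ab}-Q_iP_{ab})(h_{aai}h_{bbi}-h_{abi}^2).\]

First take three distinct indices $a,b,i$. Let $e_r$ be the elementary symmetric functions of $\kappa_a,\kappa_b,\kappa_i$, and $t_r$ those of the remaining curvatures. Expanding $P=\sum_{r=0}^3t_{l-r}e_r$ and $Q=\sum_{r=0}^3t_{k-r}e_r$ shows that the total coefficient of $h_{abi}^2$ is
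\[2c\,(3D_{12}+D_{13}e_1+D_{23}e_2),\qquad D_{rs}=t_{k-r}t_{l-s}-t_{l-r}t_{k-s}.\]
It is nonnegative because the sequence $t_r$ is log-concave. We discard these terms.

For $i\ne j$ we have $P_jQ_{ij}-Q_jP_{ij}=P_iQ_{ij}-Q_iP_{ij}$. So the remaining gradient terms are $c$ times the sum over $i$ of the left side of Proposition \ref{key}, with $\xi_j=h_{jji}$. The constraint there holds because $\nabla_iP=0$. Dividing by $Q$ and subtracting $\sum f_i(\nabla_iQ)^2/Q^2$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
Let $F(\lambda)=f(\kappa+\lambda\one)$. Concavity and homogeneity give $F\ge\sigma+\lambda$, so $0<\Phi\le1/\sigma$.

\emph{The gradient terms.} We have $F^l=\sum_{k=0}^l\binom lkH_k\lambda^{l-k}$. Hence
\[\Phi=\int_{\R}\exp\Big(t-\frac2l\log\sum_{k=0}^l\binom lke^{\theta_k+(l-k)t}\Big)\,dt .\]
The integrand is log-concave in $(t,\theta)$. By Pr\'ekopa's theorem \cite{Pr}, $\log\Phi$ is a concave function of $\theta$. Its derivatives are
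\[\frac{\partial\log\Phi}{\partial\theta_k}=-\frac2l\,p_k,\qquad p_k=\frac1\Phi\int_0^\infty\binom lk\frac{H_k\lambda^{l-k}}{F^{l+2}}\,d\lambda>0 .\]
Clearly $\sum_{k=0}^lp_k=1$. The identity $\int_0^\infty(\lambda F^{-2})'\,d\lambda=0$ gives $\sum kp_k=l/2$. As $\pi_{k,i}$ increases with $k$, Chebyshev's sum inequality yields
\begin{equation}\label{cheb}
\sum_{k=0}^lp_kM_{k,i}-\frac l2=\sum_{k=0}^lp_k\Big(k-\frac l2\Big)(1-2\pi_{k,i})\le0 .
\end{equation}

On $\Sigma$ the functions $\theta_0$ and $\theta_l$ are constant. Write $\Phi_j=\partial\Phi/\partial\kappa_j$. The concavity of $\log\Phi$ and Lemma \ref{jacobi} give
\[\frac{\Delta_f\Phi}\Phi\le\sum_j\frac{b_j\Phi_j}\Phi+\frac2l\sum_if_i\Big[\frac2l\Big(\sum_{k=1}^{l-1}p_k\nabla_i\theta_k\Big)^2-\sum_{k=1}^{l-1}\frac{p_k(\nabla_i\theta_k)^2}{M_{k,i}}\Big].\]
Each bracket is nonpositive, by Cauchy--Schwarz and \eqref{cheb}. Thus
\begin{equation}\label{red}
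\Delta_f\Phi\le\sum b_j\Phi_j .
\end{equation}

\emph{The zeroth order terms.} Directly from \eqref{Phi}, $\sum\Phi_j=-\sigma^{-2}$ and $\sum\kappa_j\Phi_j=-\Phi$. Let $E(\lambda)$ be the value at $\kappa+\lambda\one$ of
\[\frac{\sum f_j\kappa_j^2}{f}=\frac nlH_1-\frac{n-l}l\,\frac{H_{l+1}}{H_l},\]
where the last term is absent if $l=n$. By Newton's inequality,
\[\frac d{d\lambda}\frac{H_{l+1}}{H_l}=l+1-l\,\frac{H_{l+1}H_{l-1}}{H_l^2}\ge1 .\]
So $E'\le1$, and $E(\lambda)-\lambda\le E(0)$. Since $\int_0^\infty(\lambda^2F^{-2})'\,d\lambda=1$,
\begin{align*}
\sum\kappa_j^2\Phi_j&=-2\int_0^\infty F^{-2}\Big(E-2\lambda+\lambda^2\frac{F'}F\Big)d\lambda\\
&=1-2\int_0^\infty F^{-2}(E-\lambda)\,d\lambda\ \ge\ 1-\frac{2\Phi}\sigma\sum f_j\kappa_j^2 .
\end{align*}
It follows that $\sum b_j\Phi_j\le\Phi\sum f_j(\kappa_j^2-1)+1/\sigma-\sigma$. Together with \eqref{red} and \eqref{L}, this proves the theorem.
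\end{proof}

\section{Completion of the proof of Theorem \ref{main}}\label{s5}

Let $X^m$ be the Banach space of functions $\psi$ on $\Omega$ for which
\[\|\psi\|_{X^m}=\sup_{x\in\Omega}\big\|\psi\big(x+\tfrac12d(x)\,\cdot\,\big)\big\|_{C^{m,1/2}(B_1)}<\infty .\]
If $u$ is a regular solution, let $\eta=\log(\operatorname{diam}\Omega/u)$. Then $\eta\ge0$, $\eta\to\infty$ at $\partial\Omega$, and $d|D\eta|+d^2|D^2\eta|$ is bounded.

\begin{lemma}\label{linear}
Assume {\rm(E)} and let $u$ be a regular solution. Then $\cL:X^2\to X^0$ is an isomorphism whose inverse has controlled norm, and $0<\cL^{-1}1\le1/(\sigma^2-1)$.
\end{lemma}

\begin{proof}
By Proposition \ref{apriori}, on the rescaled balls $\cL$ is uniformly elliptic with uniformly smooth coefficients. Also $\Phi\in X^2$ and $\Phi\ge c>0$. By Theorem \ref{stab}, the maximum principle holds for $\cL$ on relatively compact subdomains.

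We have $\cL(\Phi\eta)\ge-C$. So for large $C'$, the function $\Phi(\eta+C')$ is a positive supersolution which tends to infinity at $\partial\Omega$. Adding small multiples of it shows that every bounded $\varphi$ with $\cL\varphi\ge0$ is nonnegative. Consequently
\[|\varphi|\le\frac{\sup|\cL\varphi|}{\sigma-1/\sigma}\,\Phi\qquad\text{for }\varphi\in X^2 .\]
The same bound holds for Dirichlet solutions with zero boundary values on a smooth exhaustion of $\Omega$. Interior Schauder estimates then give surjectivity and the bound on $\cL^{-1}$. The upper bound for $\cL^{-1}1$ follows from $\Phi\le1/\sigma$. Positivity follows by comparison with a small multiple of $\Phi$.
\end{proof}

\begin{lemma}\label{almost}
Let $u$ be a regular solution with curvature $\sigma$ on a bounded domain $\Omega$. Let $\tilde u>0$ be a solution with curvature $\tau$ on $\Omega$, or a locally uniform limit of such solutions on subdomains exhausting $\Omega$. If $\inf\tilde u/u=1$, then $\tau\le\sigma$. If $\sup\tilde u/u=1$, then $\tau\ge\sigma$.
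\end{lemma}

\begin{proof}
In the first case $\log(\tilde u/u)+\e\eta$ attains its minimum $m_\e$ at some $x_\e\in\Omega$. As $\e\to0$ we have $m_\e\to0$ and $\e\eta(x_\e)\to0$. With $\psi=m_\e-\e\eta$, the function $ue^\psi$ touches $\tilde u$ from below at $x_\e$. At that point $|\psi|+d|D\psi|+d^2|D^2\psi|\to0$. Since $u$ is regular, $f(\kappa[ue^\psi])(x_\e)\to\sigma$, and \eqref{touch} gives $\tau\le\sigma$.

If $\tilde u$ is a limit of solutions, fix $\e$ and apply this at an interior minimum for a sufficiently close approximant. The second case is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We continue in $\sigma$ and then slide, as in \cite{RS}. By Proposition \ref{apriori} there is a regular solution $u$ for some value $\sigma$. The map $\psi\mapsto f(\kappa[ue^\psi])$ is smooth from a ball of controlled radius in $X^2$ into $X^0$, with controlled bounds on its first two derivatives. The variation $\delta u=u\psi$ has normal speed $\psi/w$. Since $f(\kappa[u])$ is constant, the derivative of the map at $0$ is $\psi\mapsto\cL(\psi/w)$.

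By Lemma \ref{linear} and the implicit function theorem, $u$ lies on a smooth curve of regular solutions, parametrized by their curvature on an interval of controlled radius. Proposition \ref{apriori} applies to each of these solutions. So the curve extends to a family $u_\sigma$ defined for all $\sigma\in(1,\infty)$, and elliptic regularity makes it smooth in $(x,\sigma)$. Differentiating the equation gives $\partial_\sigma\log u_\sigma=w\,\cL^{-1}1$, which proves \eqref{speed}.

By Lemma \ref{height}, $u_\sigma/d$ tends uniformly to $0$ as $\sigma\to1$ and to $1$ as $\sigma\to\infty$. Hence the graphs foliate $\{0<x_{n+1}<d\}$.

Now let $\tilde u$ be any solution with curvature $\sigma$. By Lemma \ref{height}, $c\le\tilde u/d\le1-c$. By \eqref{speed} and the limits just noted, there are $\tau_1,\tau_2\in(1,\infty)$ with
\[\inf\tilde u/u_{\tau_1}=1,\qquad\sup\tilde u/u_{\tau_2}=1 .\]
Lemma \ref{almost} gives $\sigma\le\tau_1$ and $\sigma\ge\tau_2$. Therefore $u_\sigma\le u_{\tau_1}\le\tilde u\le u_{\tau_2}\le u_\sigma$.
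\end{proof}

\begin{proof}[Proof of Corollary \ref{hyp}]
Take $l=n-k$ and $\sigma=1/s$. Existence and uniqueness follow from Theorem \ref{main} and Lemma \ref{dual}. By \eqref{env}, $\partial_\sigma(v^2)(y)=\partial_\sigma(u^2)(x)>0$, and $v(y)^2$ increases from $0$ to $\max_x(d(x)^2-|x-y|^2)$. So the graphs foliate the union of the open half balls over the balls $B_{d(x)}(x)$. This union is the complement of the convex hull.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rough}]
Exhaust $\Omega$ by smooth domains $\Omega_j\Subset\Omega_{j+1}$, and let $u_{j,\tau}$ be the solutions given by Theorem \ref{main}. Let $\tilde u$ be a solution with curvature $\sigma$ on a domain containing $\ol\Omega_j$. Then $u_{j,\tau}<\tilde u$ for $\tau$ near $1$. By \eqref{touch}, no first contact can occur while $\tau<\sigma$. Hence $u_{j,\sigma}\le\tilde u$.

In particular $u_{j,\tau}$ increases with $j$ and converges locally uniformly to a function $\underline u_\tau$. We have $\underline u_\tau\ge\sqrt{\frac{\tau-1}{\tau+1}}\,d$. By \eqref{speed}, $\log\underline u_\tau$ is continuous in $\tau$ in the supremum norm.

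Let $u$ be a regular solution on $\Omega$ with curvature $\sigma$. Then $\underline u_\sigma\le u\le(1-c)d$ for some $c>0$. So $\inf\underline u_\tau/u=1$ for some $\tau\ge\sigma$, and Lemma \ref{almost} forces $\tau=\sigma$. Thus $u=\underline u_\sigma$.
\end{proof}

\section{Nonexistence and nonuniqueness for general curvature functions}\label{s6}

\begin{proof}[Proof of Theorem \ref{general}{\rm(i)}]
We have $f^*(\kappa)\le\kappa_{\max}/f(1,\dots,1,\kappa_{\max}/\kappa_{\min})$. So if $f_\infty=\infty$, then $f^*$ vanishes on $\partial K$ and Theorem \ref{GSX}(a) applies.

Suppose $\sigma\ge f_\infty$, and let $u$ be an admissible solution. It is smooth in $\Omega$. At a critical point of $u$, the curvatures are the eigenvalues of $I-uD^2u$. If at most one of them exceeded $1$, we would have $f(\kappa)<f_\infty\le\sigma$. Hence $D^2u$ has at least two negative eigenvalues at every critical point.

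Assume that $\partial\Omega$ is disconnected. Choose a regular value $\e>0$ so small that $\{u\le\e\}\subset\ol\Omega$ is disconnected. Approximate $u$ in $C^2$ on $\{u\ge\e\}$ by a Morse function equal to $u$ near $\{u=\e\}$. All its critical points have index at least $2$. So $\ol\Omega$ is obtained from $\{u\le\e\}$, up to homotopy, by attaching cells of dimension at least $2$. Such cells cannot join different components. This contradicts the connectedness of $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}{\rm(ii)}]
For small $\e>0$ define $f$ by
\[\frac1f=\frac{1-\e}{H_1}+\frac\e{f_0},\qquad f_0=\Big(\frac{H_n}{H_{n-1}}\Big)^{1/2}H_n^{1/(2n)} .\]
Then $f^*=(1-\e)H_n/H_{n-1}+\e H_1^{1/2}H_n^{1/(2n)}$. Both $f$ and $f^*$ are concave and vanish on $\partial K$, and $f_\infty=\infty$.

The function $k(m)=f(1/m,m,\dots,m)$ satisfies $k(1)=1$ and tends to $0$ as $m\to0$. If $\e$ is small, then $k(1/n)>1$. Put $\sigma=\max_{(0,1]}k>1$. Let $a\in(0,1)$ be the largest maximum point, and fix $b_0\in(0,a)$ with $k(b_0)<\sigma$.

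For $0<m<\sigma$ define $\Psi(m)>m$ by $f(\Psi,m,\dots,m)=\sigma$, and put
\[Y(m)=\exp\int_1^m\frac{dt}{\Psi(t)-t},\qquad N(m)=(1-m^2)Y^2 .\]
Then $Y\to\infty$ as $m\to\sigma$, and
\[N'=\frac{2Y^2(1-m\Psi)}{\Psi-m}.\]
By the choice of $\sigma$ we have $N'\le0$ everywhere and $N'(a)=0$, while $N'<0$ at $b_0$ and on $(a,\sigma)$.

Let $b\in(0,1)$ satisfy $N'(b)<0$. For $m\in[b,\sigma)$ put $y=Y(m)/\sqrt{N(b)}$ and $z=my$. Then $y\ge y_0=(1-b^2)^{-1/2}>1$ and $dz/dy=\Psi(m)$. The function
\[1+z^2-y^2=1-N(m)/N(b)\]
has a simple zero at $y_0$ and is positive for $y>y_0$. Let $y(s)$, $s\in\R$, be the even nonconstant solution of $\dot y^2=1+z^2-y^2$ with $y(0)=y_0$. Define
\[\dot t=\frac z{y^2-1},\quad t(0)=0,\qquad\rho=\frac{e^ty}{\sqrt{y^2-1}},\qquad u=\frac{e^t}{\sqrt{y^2-1}} .\]
We compute $(\dot\rho^2-\dot u^2)/u^2=(y^2-1)\dot t^{\,2}-\dot y^2/(y^2-1)=1$, and $\dot\rho>0$. So $u$ is a spacelike function of $\rho=|x|$, and $s$ is arclength along its profile.

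By \eqref{forms}, the $n-1$ rotational curvatures equal
\[\frac1w\Big(1-\frac u\rho\frac{du}{d\rho}\Big)=\frac{y^2-1}y\,\dot t=m .\]
The orbits have radius $y$, so by the Codazzi equation the remaining curvature is $dz/dy=\Psi(m)$. Hence $u$ is a regular solution of \eqref{P} on the annulus $e^{-T(b)}<|x|<e^{T(b)}$, where
\[T(b)=\int_0^\infty\dot t\,ds=\int_b^\sigma\frac m{1-N(b)Y^{-2}}\,\sqrt{\frac{N(b)}{N(b)-N(m)}}\;\frac{dm}{\Psi-m}.\]
The integral converges at $\sigma$, because $dm/(\Psi-m)=dY/Y$ and $-N\sim(\sigma^2-1)Y^2$ there.

The function $T$ is continuous on $(a,1)$. It tends to $0$ as $b\to1$, since $N(1)=0$ and $N'(1)<0$. It tends to $\infty$ as $b\downarrow a$, by Fatou's lemma, since $N(a)-N(m)=O((m-a)^2)$. So $T(b)=T(b_0)$ for some $b\in(a,1)$. The two corresponding solutions are defined on the same annulus. They are different, because $\max u/|x|$ equals $\sqrt{1-b^2}$ for one and $\sqrt{1-b_0^2}$ for the other.
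\end{proof}

\begin{thebibliography}{99}

\bibitem{GS} B. Guan and J. Spruck, \emph{Convex hypersurfaces of constant curvature in hyperbolic space}, Surveys in Geometric Analysis and Relativity, ALM 20 (2011), 241--257.

\bibitem{GSX} B. Guan, J. Spruck and L. Xiao, \emph{Interior curvature estimates and the asymptotic Plateau problem in hyperbolic space}, J. Differential Geom. 96 (2014), 201--222; arXiv:1209.4601.

\bibitem{HLZ} H. Hong, H. Li and M. Zhang, \emph{Asymptotic Plateau problem via equidistant hyperplanes}, arXiv:2308.15263.

\bibitem{Lab} F. Labourie, \emph{Probl\`eme de Minkowski et surfaces \`a courbure constante dans les vari\'et\'es hyperboliques}, Bull. Soc. Math. France 119 (1991), 307--325.

\bibitem{Mac} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{ML} M. Marcus and L. Lopes, \emph{Inequalities for symmetric functions and Hermitian matrices}, Canad. J. Math. 9 (1957), 305--312.

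\bibitem{MY} X. Mei and J. Yan, \emph{The asymptotic Plateau problem for hypersurfaces of constant $H_k$ curvature in hyperbolic space}, arXiv:2609.01104.

\bibitem{Mon} S. Montiel, \emph{Complete non-compact spacelike hypersurfaces of constant mean curvature in de Sitter spaces}, J. Math. Soc. Japan 55 (2003), 915--938.

\bibitem{Pr} A. Pr\'ekopa, \emph{On logarithmic concave measures and functions}, Acta Sci. Math. (Szeged) 34 (1973), 335--343.

\bibitem{RS} H. Rosenberg and J. Spruck, \emph{On the existence of convex hypersurfaces of constant Gauss curvature in hyperbolic space}, J. Differential Geom. 40 (1994), 379--409.

\bibitem{SY} R. Shankar and Y. Yuan, \emph{Hessian estimate for semiconvex solutions to the sigma-2 equation}, Calc. Var. Partial Differential Equations 59 (2020), no. 30.

\bibitem{Sm} G. Smith, \emph{Moduli of flat conformal structures of hyperbolic type}, arXiv:0804.0744.

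\bibitem{SX} J. Spruck and L. Xiao, \emph{Convex spacelike hypersurfaces of constant curvature in de Sitter space}, arXiv:1203.5739.

\bibitem{Wa} B. Wang, \emph{Hypersurfaces of constant higher order mean curvature in hyperbolic space with prescribed asymptotic boundary at infinity}, arXiv:2609.01565.

\bibitem{Yan} J. Yan, \emph{Global curvature estimates for $\sigma_k$ curvature equations with $k\ge n/2$}, arXiv:2608.25665.

\bibitem{ZZ} X. Zhou and R. Zhu, \emph{Rigidity for convex entire solutions to the $k$-Hessian equation}, arXiv:2609.20445.

\end{thebibliography}

\end{document}
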